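\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\setlist[enumerate,1]{label=\roman*),ref=\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Tm}{T_{\max}}
\newcommand{\ub}{\overline{u}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Peano theorem for quasimonotone equations]{A Peano theorem for quasimonotone equations on cones without interior points}
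\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Peano's existence theorem for quasimonotone equations in ordered Banach spaces whose cone need neither have interior points nor define a lattice. Let the cone be generating and fully regular, let $A$ generate a positive semigroup, and let $f$ be continuous and quasimonotone. Then $u'=Au+f(t,u)$ has a local mild solution for every initial value, and one of these solutions lies above all subsolutions. No compactness, Lipschitz or dissipativity condition is imposed. A regular cone suffices if $f$ is locally order bounded.

This extends Lemmert's theorem of 1989 from cones with interior points to generating cones. We show by an example that the theorem fails for cones whose span is merely dense. The result covers all reflexive spaces with a normal generating cone, as well as the Schatten classes and noncommutative $L^p$-spaces for $1\le p<\infty$. We apply it to operator-valued Riccati equations without moment conditions and to stochastic equations with degenerate additive noise.
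\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence of solutions to the initial value problem
\begin{equation}\label{eq:ivp}
u'(t)=Au(t)+f(t,u(t)),\qquad u(0)=x_0,
\end{equation}
in a real Banach space $E$ ordered by a closed cone $K$. Here $A$ generates a positive $C_0$-semigroup, and the case $A=0$ is already of interest. The function $f$ is continuous and \emph{quasimonotone} in the sense of Volkmann~\cite{Vol72}:
\begin{equation}\label{eq:qm}
x\le y,\quad \varphi\in K^*,\quad \varphi(x)=\varphi(y)
\quad\Longrightarrow\quad
\varphi(f(t,x))\le\varphi(f(t,y)).
\end{equation}
For the positive orthant of $\R^n$, this is the condition of M\"uller and Kamke~\cite{Mue27,Kam32} that the system be cooperative.

Continuity alone does not give a solution. Dieudonn\'e~\cite{Die50} found a counterexample in $c_0$, and Godunov~\cite{God75} found one in every infinite-dimensional Banach space. The usual remedies are compactness or dissipativity conditions on $f$, see~\cite{Dei77,Mar76}. It is an old question to what extent~\eqref{eq:qm} can take their place. The basic result is due to Lemmert~\cite{Lem89}: for $A=0$ a solution exists if $K$ is regular and \emph{has interior points}. However, the natural cones of infinite-dimensional $L^p$-spaces and Schatten classes, $p<\infty$, have empty interior.

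The other results known to us use a special space or a further hypothesis. For sequence spaces and for counterexamples we refer to~\cite{Vol85,CLSV92}, and for a survey to~\cite{Her01}. Deimling and Lakshmikantham~\cite{DL79} construct extremal solutions for cones without interior points under additional conditions on $K$ and $f$. The monotone iteration of Du and Lakshmikantham~\cite{DuL82}, and its recent version for positive semigroups by Arendt and Daners~\cite{AD24}, require $f+\lambda I$ to be increasing for some $\lambda$. Outside lattices, this excludes even the quadratic term of a Riccati equation (Remark~\ref{rem:square}). As far as we know, it has remained open whether the interior points in Lemmert's theorem can be dispensed with for general cones, with no substitute assumption on $f$.

Our \emph{main result}, Theorem~\ref{thm:main}, answers this question. It suffices that $K$ is \emph{generating}, i.e., $E=K-K$, and that either $K$ is fully regular, or $K$ is regular and $f$ is locally order bounded. Under these conditions~\eqref{eq:ivp} has a solution which dominates every subsolution. Thus both Peano's theorem and the comparison theorem of M\"uller and Kamke hold. A regular cone with interior points is generating and fully regular, so Lemmert's theorem is included. In the other direction, Proposition~\ref{prop:total} gives a fully regular cone with dense span and an order bounded, H\"older continuous, quasimonotone $f$ for which no solution exists.

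The proof obtains a solution as a monotone limit of approximate solutions. This strategy goes back to Krasnosel'ski\u{\i}~\cite{Kra64}. It underlies~\cite{Lem89}, and it is used in~\cite{CKK22a,CKK22b} for locally Lipschitz Riccati equations on the cone of positive Hilbert--Schmidt operators. The difficulty is to make the approximations monotone. An interior point dominates all small errors at once, and in a lattice one can form suprema. We have neither, and proceed in two steps.

First, we show that finitely many approximate solutions lie below a further approximate solution, whose error exceeds a common majorant of their errors by as little as we please. This step adapts the construction of approximate solutions under a tangency condition, see~\cite{Mar76,Pav77}. Second, we arrange such upper bounds in a triangular array $(v_{ij})_{i\le j}$ that increases in $j$ and decreases in $i$, and in which the majorant of each error is counted only once. The iterated limit $\lim_i\lim_j v_{ij}$ plays the role of a limit superior, and it is an exact solution.

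\subsection{Layout of the article}
Section~\ref{sec:setting} contains the assumptions and the notion of subsolution. In Section~\ref{sec:upper} we construct the upper bounds, and in Section~\ref{sec:greatest} we state and prove the main theorem. Section~\ref{sec:examples} gives applications and shows that the assumptions on the cone cannot be relaxed to their natural weaker forms. Two standard facts on cones are proved in Appendix~\ref{sec:aux}.

\subsection{Notation}
Throughout, $E$ is a real Banach space and $K\subseteq E$ is a closed convex cone with $K\cap(-K)=\{0\}$. We write $x\le y$ if $y-x\in K$, and $K^*=\{\varphi\in E^*:\varphi\ge0\text{ on }K\}$. The cone is called
\begin{itemize}
\item \emph{generating} if $K-K=E$, and \emph{total} if $K-K$ is dense;
\item \emph{normal} if there is $c$ such that $0\le x\le y$ implies $\norm x\le c\norm y$;
\item \emph{regular} if every increasing, order bounded sequence converges;
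\item \emph{fully regular} if every increasing, norm bounded sequence converges.
\end{itemize}
The last two properties carry over to decreasing sequences by a change of sign.

We denote by $L^\infty(0,T;E)$ the space of strongly measurable, essentially bounded functions. Inequalities between its elements hold almost everywhere, and inequalities between continuous functions hold at every point of their common domain. Integrals over time are Bochner integrals. They preserve inequalities because $K$ is closed and convex.

\section{The evolution equation}\label{sec:setting}

We first describe the linear part of~\eqref{eq:ivp} and then the nonlinearity.

\subsection{The cone and the semigroup}

\begin{assumption}\label{ass:cone}
The cone $K$ is generating, and $A$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$ on $E$ with $S(t)K\subseteq K$ for all $t\ge0$.
\end{assumption}

By Lemma~\ref{lem:majorant} there is then a constant $\gamma\ge1$ such that every $x\in E$ and every $g\in L^\infty(0,T;E)$ have \emph{majorants} $\hat x\in E$ and $\hat g\in L^\infty(0,T;E)$ with
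\begin{equation}\label{eq:majorant}
\pm x\le\hat x,\quad \norm{\hat x}\le\gamma\norm x,
\qquad\qquad
\pm g\le\hat g,\quad \norm{\hat g}_\infty\le\gamma\norm g_\infty .
\end{equation}
Majorants are automatically positive. They are not unique, and a hat denotes any one choice.

\subsection{The nonlinearity}

\begin{assumption}\label{ass:f}
The function $f\colon[0,\infty)\times D\to E$ is continuous and satisfies~\eqref{eq:qm} for all $t\ge0$ and $x,y\in D$. Either $D$ is an open subset of $E$, or $D=K$ and $f(t,0)\ge0$ for all $t\ge0$.
\end{assumption}

The case $D=K$ is included because many equations are only defined on the cone. We use quasimonotonicity in the following form.

\begin{lemma}\label{lem:tangent}
Let Assumptions~\ref{ass:cone} and~\ref{ass:f} hold, let $t\ge0$, let $x\le y$ in $D$, and let $\kappa>0$. Then there are $p\in K$ and $\lambda\ge0$ such that $\norm p\le\kappa$ and
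\[
f(t,y)-f(t,x)+p\ge-\lambda(y-x).
\]
\end{lemma}

\begin{proof}
Put $z=y-x$ and $\Delta=f(t,y)-f(t,x)$. A functional is nonnegative on the convex cone $C=K-[0,\infty)z$ if and only if it belongs to $K^*$ and vanishes at $z$. By~\eqref{eq:qm}, all such functionals are nonnegative at $\Delta$. The Hahn--Banach theorem gives $\Delta\in\overline C$. Choose $k\in K$ and $\lambda\ge0$ with $\norm{k-\lambda z-\Delta}\le\kappa/\gamma$, and let $p$ be a majorant of $k-\lambda z-\Delta$. Then $\Delta+p\ge k-\lambda z\ge-\lambda z$.
\end{proof}

Our last assumption ensures that monotone approximations converge.

\begin{assumption}\label{ass:regular}
At least one of the following holds:
\begin{enumerate}
\item\label{it:full} $K$ is fully regular;
\item\label{it:order} $K$ is regular, and every point of $[0,\infty)\times D$ has a relative neighbourhood on which $-q\le f\le q$ for some $q\in K$.
\end{enumerate}
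\end{assumption}

We fix an initial value $x_0\in D$ from now on.

\begin{definition}\label{def:sub}
Let $T\ge0$ and $g\in L^\infty(0,T;E)$. A continuous function $w\colon[0,T]\to D$ is a \emph{$g$-solution} if
\begin{equation}\label{eq:sol}
w(t)=S(t)x_0+\int_0^tS(t-s)\big(f(s,w(s))+g(s)\big)\D s,\qquad 0\le t\le T.
\end{equation}
It is a \emph{$g$-subsolution} if $w(0)\le x_0$ and
\begin{equation}\label{eq:sub}
w(t)\le S(t-\tau)w(\tau)+\int_\tau^tS(t-s)\big(f(s,w(s))+g(s)\big)\D s,\qquad 0\le\tau\le t\le T.
\end{equation}
For $g=0$ we speak of (mild) \emph{solutions} and \emph{subsolutions}. Reversing both inequalities defines \emph{supersolutions}.
\end{definition}

By the semigroup law, a $g$-solution satisfies~\eqref{eq:sub} with equality. If $g\le g'$, then every $g$-subsolution is a $g'$-subsolution. If $D=K$, then $0$ is a subsolution. For $A=0$, solutions are classical, and a $C^1$-function $w$ is a subsolution if and only if $w(0)\le x_0$ and $w'\le f(t,w)$.

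\section{The evolution equation has a greatest solution}\label{sec:main}

Assumptions~\ref{ass:cone}, \ref{ass:f} and~\ref{ass:regular} are in force in this section.

\subsection{Upper bounds for approximate solutions}\label{sec:upper}

Let $N=\sup_{0\le t\le1}\norm{S(t)}$. By continuity of $f$ we can choose $r>0$, $M\ge0$ and $T\in(0,1]$ with the following properties. The set
\[
B=\{x\in D:\norm{x-x_0}\le r\}
\]
is closed in $E$, and $\norm f\le M$ on $[0,T]\times B$. In case~\ref{it:order} of Assumption~\ref{ass:regular}, we also have $-q\le f\le q$ on this set for some $q\in K$. Finally,
\begin{equation}\label{eq:T}
\sup_{0\le t\le T}\norm{S(t)x_0-x_0}+NT(M+1)<r.
\end{equation}

If $\tau\le T$ and $\norm g_\infty\le1$, then \emph{every $g$-solution on $[0,\tau]$ takes its values in $B$}. Indeed, at a first time with $\norm{w(t)-x_0}=r$, equation~\eqref{eq:sol} would contradict~\eqref{eq:T}.

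The next proposition is our replacement for the supremum of finitely many functions. The error in it is small, while the inequalities are exact.

\begin{proposition}\label{prop:upper}
Let $g\in L^\infty(0,T;E)$ and $\varepsilon>0$ satisfy $g\ge0$ and $\norm g_\infty+\varepsilon\le1$. Let $m\ge0$, and for $l=1,\dots,m$ let $w_l$ be a $g$-subsolution on an interval $[0,T_l]\subseteq[0,T]$. Then there are $e\in L^\infty(0,T;E)$ with $\norm e_\infty\le\varepsilon$ and a $(g+e)$-solution $v$ on $[0,T]$ such that $v\ge w_l$ for all $l$.
\end{proposition}

\begin{proof}
If $D=K$, we add the zero function on $[0,T]$ to the family $(w_l)$. It is a $g$-subsolution because $g\ge0$.

Consider the triples $(\tau,v,e)$, where $\tau\in[0,T]$, $e\in L^\infty(0,\tau;E)$ has norm at most $\varepsilon$, and $v$ is a $(g+e)$-solution on $[0,\tau]$ with $v\ge w_l$ for all $l$. We order them by extension. There is such a triple with $\tau=0$, since $w_l(0)\le x_0$.

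Every chain has an upper bound. To see this, let $\tau^*$ be the supremum of its times, and suppose that it is not attained. A cofinal sequence defines $v$ and a strongly measurable $e$ on $[0,\tau^*)$. Since $v$ takes values in $B$, the function $f(\cdot,v)+g+e$ is bounded. Hence~\eqref{eq:sol} extends $v$ continuously to $\tau^*$. The new value belongs to the closed set $B$, and the inequalities $v\ge w_l$ persist because $K$ is closed.

By Zorn's lemma there is a maximal triple $(\tau,v,e)$. We assume that $\tau<T$ and construct an extension.

\emph{Definition of the extension.}
Put $x=v(\tau)$ and $L=\{l:T_l>\tau\}$. Choose $\kappa>0$ with $(N+\gamma)m\kappa\le\varepsilon/2$. For $l\in L$ let
\[
z_l=x-w_l(\tau)\in K,\qquad \Delta_l=f(\tau,x)-f(\tau,w_l(\tau)).
\]
Lemma~\ref{lem:tangent} provides $p_l\in K$ and $\lambda_l\ge0$ with
\begin{equation}\label{eq:pl}
\norm{p_l}\le\kappa,\qquad \Delta_l+p_l\ge-\lambda_lz_l .
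\end{equation}
The continuous function
\[
d_l(s)=f(s,w_l(s))-S(s-\tau)f(\tau,w_l(\tau))
\]
vanishes at $s=\tau$. Let $h>0$ be so small that $\tau+h\le T$ and, for all $l\in L$,
\[
\tau+h\le T_l,\qquad h\lambda_l\le1,\qquad \norm{d_l}\le\kappa\ \text{ on }[\tau,\tau+h].
\]
Take majorants $\hat d_l$ on $[\tau,\tau+h]$, and put $p=\sum_{l\in L}p_l$ and $d=\sum_{l\in L}\hat d_l$. For $t\in[\tau,\tau+h]$ define
\begin{equation}\label{eq:step}
v(t)=S(t-\tau)x+\int_\tau^tS(t-s)\Big(S(s-\tau)\big(f(\tau,x)+p\big)+d(s)+g(s)\Big)\D s .
\end{equation}

\emph{The inequalities are preserved.}
Let $l\in L$. We subtract~\eqref{eq:sub} for $w_l$ from~\eqref{eq:step}. The terms with $g$ cancel. Since $p\ge p_l$ and $d\ge d_l$, we obtain
\begin{align*}
v(t)-w_l(t)
&\ge S(t-\tau)z_l+\int_\tau^tS(t-s)\Big(S(s-\tau)(\Delta_l+p)+d(s)-d_l(s)\Big)\D s\\
&\ge S(t-\tau)z_l+\int_\tau^tS(t-s)S(s-\tau)(\Delta_l+p_l)\D s\\
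&=S(t-\tau)\big(z_l+(t-\tau)(\Delta_l+p_l)\big).
\end{align*}
By~\eqref{eq:pl}, the last expression is at least $(1-(t-\tau)\lambda_l)S(t-\tau)z_l\ge0$.

\emph{The error is small.}
From~\eqref{eq:step} we have
\[
\sup_{\tau\le t\le\tau+h}\norm{v(t)-x}\le\sup_{0\le s\le h}\norm{S(s)x-x}+Ch,
\]
with $C$ independent of $h$. So $v$ stays in $D$ for small $h$ if $D$ is open. If $D=K$, it stays in $D$ because it dominates the zero function. By continuity of $f$ at $(\tau,x)$, we may take $h$ so small that also
\[
\norm{S(s-\tau)f(\tau,x)-f(s,v(s))}\le\varepsilon/2,\qquad s\in[\tau,\tau+h].
\]
On $(\tau,\tau+h]$ define
\[
e(s)=S(s-\tau)f(\tau,x)-f(s,v(s))+S(s-\tau)p+d(s).
\]
Then $\norm{e(s)}\le\varepsilon/2+Nm\kappa+\gamma m\kappa\le\varepsilon$ almost everywhere. By~\eqref{eq:step} and the semigroup law, $v$ is a $(g+e)$-solution on $[0,\tau+h]$. This contradicts maximality, so $\tau=T$.
\end{proof}

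\subsection{Existence of the greatest solution}\label{sec:greatest}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:cone}, \ref{ass:f} and~\ref{ass:regular} hold, and let $x_0\in D$. Then there are $\Tm\in(0,\infty]$ and a function $\ub\colon[0,\Tm)\to D$ with the following properties:
\begin{enumerate}
\item\label{it:exist} $\ub$ is a mild solution of~\eqref{eq:ivp} on every compact interval $[0,T']\subset[0,\Tm)$;
\item\label{it:compare} every subsolution $z$, and in particular every solution, satisfies $z\le\ub$ wherever both are defined;
\item\label{it:blow} if $\Tm<\infty$, then $\ub(t)$ does not converge to a point of $D$ as $t\uparrow\Tm$.
\end{enumerate}
\end{theorem}

We call $\ub$ the \emph{greatest solution}. The following consequences are immediate.

\begin{corollary}\label{cor:main}
In the situation of Theorem~\ref{thm:main} the following holds.
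\begin{enumerate}
\item If $D$ is open, there is also a least solution, and it lies below every supersolution.
\item\label{it:global} Let $D=E$ or $D=K$. If $\Tm<\infty$, then $f(\cdot,\ub)$ is unbounded on $[0,\Tm)$. In particular, $\Tm=\infty$ if $\norm{f(t,x)}\le c(t)(1+\norm x)$ for a continuous function $c$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, apply the theorem with the cone $-K$. For the second, note that if $f(\cdot,\ub)$ is bounded, then~\eqref{eq:sol} shows that $\ub$ has a limit at $\Tm$, which lies in the closed set $D$. Under linear growth, this boundedness follows from Gronwall's lemma.
\end{proof}

The main step in the proof of Theorem~\ref{thm:main} is the next proposition. We keep the constants of Section~\ref{sec:upper}.

\begin{proposition}\label{prop:countable}
Let $z_1,z_2,\dots$ be a countable, possibly empty, family of subsolutions, each defined on an interval $[0,T_l]\subseteq[0,T]$. Then there is a solution $u$ on $[0,T]$ with $u\ge z_l$ for all $l$.
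\end{proposition}

\begin{proof}
\emph{Construction of a triangular array.}
For integers $1\le i\le j$ put $\varepsilon_{ij}=2^{-i-j}/\gamma$ and
\[
I_{ij}=\{(k,l):i\le k\le l\le j\}\setminus\{(i,j)\}.
\]
By induction on $j-i$ we construct $e_{ij}\in L^\infty(0,T;E)$, a majorant $\hat e_{ij}$, and a function $v_{ij}$ such that, with
\[
g_{ij}=\sum_{(k,l)\in I_{ij}}\hat e_{kl},
\]
the following holds:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{it:a} $\norm{e_{ij}}_\infty\le\varepsilon_{ij}$, and $v_{ij}$ is a $(g_{ij}+e_{ij})$-solution on $[0,T]$;
\item\label{it:b} $v_{ij}\ge v_{kl}$ for all $(k,l)\in I_{ij}$, and $v_{ij}\ge z_n$ for all members of the family with $n\le j$.
\end{enumerate}

Suppose this has been done for all $(k,l)\in I_{ij}$. Then $g_{ij}\ge0$, and by~\eqref{eq:majorant}
\begin{equation}\label{eq:small}
\norm{g_{ij}}_\infty+\varepsilon_{ij}\le\sum_{k\ge i}\sum_{l\ge1}2^{-k-l}=2^{1-i}\le1 .
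\end{equation}
For $(k,l)\in I_{ij}$ we have $I_{kl}\cup\{(k,l)\}\subseteq I_{ij}$. Therefore
\[
g_{kl}+e_{kl}\le g_{kl}+\hat e_{kl}\le g_{ij},
\]
so $v_{kl}$ is a $g_{ij}$-subsolution. The $z_n$ are $g_{ij}$-subsolutions as well. Proposition~\ref{prop:upper}, with $g=g_{ij}$ and $\varepsilon=\varepsilon_{ij}$, now yields $e_{ij}$ and $v_{ij}$.

\emph{Bounds.}
By~\eqref{eq:small}, all $v_{ij}$ take values in $B$. In case~\ref{it:order} of Assumption~\ref{ass:regular}, let $G=\sum_{k\le l}\hat e_{kl}$, which converges in $L^\infty(0,T;E)$. Then $\pm(g_{ij}+e_{ij})\le G$, and hence
\begin{equation}\label{eq:interval}
\pm\big(v_{ij}(t)-S(t)x_0\big)\le\int_0^tS(t-s)\big(q+G(s)\big)\D s .
\end{equation}
So in either case, for each $t$, the points $v_{ij}(t)$ lie in a closed subset of $B$ in which every monotone sequence converges.

\emph{Passage to the limit.}
By~\ref{it:b}, $v_{ij}\le v_{i,j+1}$, and $v_{i+1,j}\le v_{ij}$ for $i<j$. Thus the pointwise limits $V_i=\lim_{j\to\infty}v_{ij}$ exist and satisfy $V_{i+1}\le V_i$. Consequently the pointwise limit
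\[
u=\lim_{i\to\infty}V_i
\]
exists too. These functions are strongly measurable, take values in $B$, and dominate every $z_n$.

For a strongly measurable $v\colon[0,T]\to B$, define the continuous function
\[
\Phi(v)(t)=S(t)x_0+\int_0^tS(t-s)f(s,v(s))\D s .
\]
Since $f$ is continuous and bounded on $[0,T]\times B$, dominated convergence shows that $\Phi$ preserves pointwise limits of sequences. By~\ref{it:a} and~\eqref{eq:small},
\[
\norm{v_{ij}(t)-\Phi(v_{ij})(t)}\le NT\,2^{1-i},\qquad t\in[0,T].
\]
Letting first $j\to\infty$ and then $i\to\infty$, we get $u=\Phi(u)$. In particular, $u$ is continuous, and it is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a solution on a compact interval \emph{dominant} if it lies above every subsolution on their common domain.

\emph{There is a dominant solution on $[0,T]$.}
Let $\cS$ be the set of solutions on $[0,T]$. It is nonempty by Proposition~\ref{prop:countable}. Its elements take values in $B$, and in case~\ref{it:order} of Assumption~\ref{ass:regular} they satisfy~\eqref{eq:interval} with $G=0$. Hence increasing sequences in $\cS$ converge pointwise.

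It follows that for each rational $t\in[0,T]$ and each $n\in\N$ there is $u_{t,n}\in\cS$ such that
\begin{equation}\label{eq:almost}
u\in\cS,\quad u\ge u_{t,n}\quad\Longrightarrow\quad\norm{u(t)-u_{t,n}(t)}\le1/n .
\end{equation}
Otherwise we could choose recursively an increasing sequence in $\cS$ whose consecutive values at $t$ are more than $1/n$ apart.

By Proposition~\ref{prop:countable}, some $\ub\in\cS$ lies above all the $u_{t,n}$. Let $z$ be a subsolution, restricted to $[0,T]$ if necessary. By the same proposition there is $u\in\cS$ with $u\ge\ub$ and $u\ge z$. Applying~\eqref{eq:almost} to $u$ and to $\ub$ gives $\norm{u(t)-\ub(t)}\le2/n$ for all rational $t$ and all $n$. So $u=\ub$, and $z\le\ub$.

\emph{Continuation.}
Two dominant solutions agree on their common domain, since each lies above the other. Let $\Tm$ be the supremum of the lengths of their domains. Together they define a function $\ub$ on $[0,\Tm)$ which satisfies~\ref{it:exist} and~\ref{it:compare}.

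Suppose that $\Tm<\infty$ and $\ub(t)\to x_1\in D$ as $t\uparrow\Tm$. By continuity, $\ub$ extends to a dominant solution on $[0,\Tm]$. Apply the first part of the proof to the function $f(\Tm+\cdot,\cdot)$ and the initial value $x_1$, and append the resulting solution to $\ub$. If a subsolution $z$ is defined beyond $\Tm$, then $z(\Tm)\le x_1$, so $z(\Tm+\cdot)$ is a subsolution of the shifted problem. The extended solution is therefore dominant. This contradicts the definition of $\Tm$ and proves~\ref{it:blow}.
\end{proof}

\begin{remark}
Let $A=0$, let $D$ be open and let $f$ be continuous. If the conclusion of Theorem~\ref{thm:main} holds for all initial times and values, then $f$ is quasimonotone; compare~\cite{Uhl98}. Indeed, let $x\le y$ and $\varphi\in K^*$ with $\varphi(x)=\varphi(y)$. Let $u$ and $v$ be the greatest solutions starting from $x$ and $y$ at time $t$. Then $\varphi(v-u)$ is nonnegative and vanishes at $t$. Its right derivative at $t$ is thus nonnegative, which is~\eqref{eq:qm}.
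\end{remark}

\section{Examples}\label{sec:examples}

Section~\ref{sec:spaces} lists spaces to which Theorem~\ref{thm:main} applies. Sections~\ref{sec:riccati} and~\ref{sec:spde} contain two applications. In Sections~\ref{sec:total} and~\ref{sec:nonregular} we turn to the sharpness of the assumptions.

\subsection{Spaces with a normal generating cone}\label{sec:spaces}

By Lemma~\ref{lem:c0}, a normal cone is fully regular if $E$ has no subspace isomorphic to $c_0$. This gives the following.

\begin{corollary}\label{cor:c0}
Suppose that $K$ is normal and generating and that $E$ has no subspace isomorphic to $c_0$. Then the conclusion of Theorem~\ref{thm:main} holds for every positive $C_0$-semigroup and every $f$ satisfying Assumption~\ref{ass:f}.
\end{corollary}

The condition on $E$ is met by all weakly sequentially complete spaces, and so by all reflexive ones. In particular, the corollary applies to the self-adjoint part of every noncommutative $L^p$-space, $1\le p<\infty$. This includes the usual $L^p$-spaces, the Schatten classes and the preduals of von Neumann algebras.

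For what follows, let $H$ be a real separable Hilbert space. Let $\cH$ be the space of self-adjoint Hilbert--Schmidt operators on $H$, with inner product $\langle\cdot,\cdot\rangle$, and let $\cH^+$ be its positive cone. This cone is self-dual, normal and generating. If $\dim H=\infty$, it has empty interior and does not define a lattice.

\begin{remark}\label{rem:square}
The map $f(x)=-x^2$ on $\cH$ is quasimonotone. Indeed, if $p,z\in\cH^+$ and $\langle p,z\rangle=0$, then $pz=zp=0$, and so $\langle(x+p)^2-x^2,z\rangle=0$. However, $f+\lambda I$ is not increasing near $x$ for any $\lambda$, unless $x$ is a multiple of the identity. To see this, take a vector $a$ which is not an eigenvector of $x$, and let $b\ne0$ be the component of $xa$ orthogonal to $a$. The increment $y$ of $f+\lambda I$ from $x$ to $x+\varepsilon\,a\otimes a$ satisfies $\langle yb,b\rangle_H=0$ and $\langle ya,b\rangle_H\ne0$. It is therefore not positive.
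\end{remark}

\subsection{Generalised Riccati equations without moment conditions}\label{sec:riccati}

Let $\mu$ be a countably additive $\cH^+$-valued measure on the Borel sets of $\cH^+\setminus\{0\}$. Put
\[
\nu(\mathrm d\xi)=\frac{\mu(\mathrm d\xi)}{\norm\xi^2\wedge1},\qquad \chi(\xi)=\xi\mathbf 1_{\{\norm\xi\le1\}} .
\]
Let $\Gamma$ be a bounded linear operator on $\cH$ such that
\begin{equation}\label{eq:admissible}
\int\langle\chi(\xi),u\rangle\,\langle\nu(\mathrm d\xi),x\rangle\le\langle\Gamma u,x\rangle
\quad\text{for all }u,x\in\cH^+\text{ with }\langle u,x\rangle=0 .
\end{equation}
For $u\in\cH^+$ define
\[
R(u)=\Gamma u-\int\big(e^{-\langle\xi,u\rangle}-1+\langle\chi(\xi),u\rangle\big)\,\nu(\mathrm d\xi).
\]
Riccati equations with such a right-hand side determine the transforms of affine processes on $\cH^+$. They were solved by Cox, Karbach and Khedher~\cite{CKK22a,CKK22b} for bounded linear drift and under a second moment condition on $\nu$, which makes $R$ locally Lipschitz. Both restrictions can be removed from the existence statement.

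\begin{proposition}
Let $A$ generate a positive $C_0$-semigroup on $\cH$, let $c\colon[0,\infty)\to\cH^+$ be continuous, and let $x_0\in\cH^+$. Then
\[
\psi'=A\psi+R(\psi)+c(t),\qquad\psi(0)=x_0,
\]
has a greatest mild solution $\psi\colon[0,\infty)\to\cH^+$.
\end{proposition}

\begin{proof}
The integrand defining $R$, divided by $\norm\xi^2\wedge1$, is bounded by $1+\norm u^2/2$ in absolute value. So $R$ is bounded on bounded sets. It is continuous by the bounded convergence theorem for vector measures~\cite[Section~II.4]{DU77}.

If $0\le u\le v$, $x\in\cH^+$ and $\langle v-u,x\rangle=0$, then~\eqref{eq:admissible} gives
\[
\langle R(v)-R(u),x\rangle\ge\int\big(e^{-\langle\xi,u\rangle}-e^{-\langle\xi,v\rangle}\big)\langle\nu(\mathrm d\xi),x\rangle\ge0 .
\]
Also $R(0)=0$. Hence Theorem~\ref{thm:main} applies with $D=\cH^+$.

Next, $R(u)\le\Gamma u+\mu(\{\norm\xi>1\})$, and $\Gamma$ is quasimonotone by~\eqref{eq:admissible}. Thus $\psi$ is a subsolution of the linear problem
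\[
\phi'=A\phi+\Gamma\phi+\mu(\{\norm\xi>1\})+c(t),\qquad\phi(0)=x_0 .
\]
This problem has a unique global solution $\phi$, which must be its greatest solution. So $0\le\psi\le\phi$, and $\Tm=\infty$ by Corollary~\ref{cor:main}~\ref{it:global}.
\end{proof}

Uniqueness cannot be expected here. Let $z\in\cH^+$ have norm one and let $0<\alpha<1$. An $\alpha$-stable L\'evy measure on the ray through $z$, multiplied by $z$, leads with a suitable $\Gamma$ to $R(u)=\langle z,u\rangle^\alpha z$. For $A=0$ and $c=0$, both $0$ and $((1-\alpha)t)^{1/(1-\alpha)}z$ are solutions starting from $0$.

\subsection{Strong solutions of stochastic equations}\label{sec:spde}

The greatest solution is determined by the data, so it is a function of the noise. No nondegeneracy of the noise and no pathwise uniqueness are needed in the next result.

\begin{proposition}
Let $E$ be a separable Hilbert space with a normal generating cone, and let $A$ generate a positive $C_0$-semigroup. Let $f\colon[0,\infty)\times E\to E$ be continuous and quasimonotone with $\norm{f(t,x)}\le c(1+\norm x)$. Let $W$ be an $E$-valued Wiener process with trace class covariance. Then, for every $x_0\in E$,
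\[
\mathrm dX_t=(AX_t+f(t,X_t))\D t+\mathrm dW_t,\qquad X_0=x_0,
\]
has a continuous mild solution adapted to the augmented filtration of $W$.
\end{proposition}

\begin{proof}
The stochastic convolution $Z_t=\int_0^tS(t-s)\D W_s$ has a continuous version~\cite[Chapter~5]{DZ14}. For a continuous path $P$, the function $f(t,x+P(t))$ is continuous, quasimonotone and of linear growth. Let $\ub_P$ be the corresponding global greatest solution, given by Corollaries~\ref{cor:c0} and~\ref{cor:main}. Then $X=\ub_Z+Z$ solves the equation pathwise.

It remains to prove adaptedness. Fix $t$. By Theorem~\ref{thm:main}~\ref{it:compare}, $\ub_P(t)$ depends only on $P|_{[0,t]}$. The set $F$ of pairs $(P,u)$ such that $u$ solves the equation associated with $P$ is closed in the Polish space $C([0,t];E)^2$. For $\varphi\in K^*$ and $a\in\R$, the set $\{P:\varphi(\ub_P(t))>a\}$ is the projection of $F\cap\{\varphi(u(t))>a\}$. It is thus analytic, and hence universally measurable~\cite[Theorem~21.10]{Kec95}. As $K$ is normal, $E^*=K^*-K^*$. By Pettis' theorem, $\ub_Z(t)$ is measurable with respect to the augmented $\sigma$-algebra at time $t$.
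\end{proof}

\subsection{A total cone for which existence fails}\label{sec:total}

The assumption that $K$ is generating cannot be replaced by the assumption that it is total. This is so even if both parts of Assumption~\ref{ass:regular} hold.

\begin{proposition}\label{prop:total}
There are a separable Banach space $E$ with a total, fully regular cone, and an order bounded, H\"older continuous, quasimonotone map $f\colon E\to E$, such that $u'=f(u)$, $u(0)=0$, has no solution on any interval $[0,T]$ with $T>0$.
\end{proposition}

\begin{proof}
Let $\Lambda=\{(n,j)\in\mathbb Z^2:0\le j\le n\}$, let $E=\R\times c_0(\Lambda)$ with the maximum norm, and let
\[
K=\{(s,x):|x_{n,j}|\le2^{-j}s\text{ for all }(n,j)\in\Lambda\}.
\]
On $K$ the norm equals $s$. It is therefore additive on $K$, and $K$ is fully regular. The space $K-K$ contains all $(s,x)$ with finitely supported $x$, so $K$ is total.

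Write $y_{n,j}=2^jx_{n,j}$ and $\sigma(a)=\max\{-1,\min\{a,1\}\}$. Define $f(s,x)=(0,h(x))$, where
\[
h_{n,n}(x)=2^{-n},\qquad
h_{n,j}(x)=2^{-j}\sigma\big(2^j(y_{n,j+1}-y_{n,j})\big)\quad\text{for }j<n .
\]
We have $|h_{n,j}(x)|\le2^{-j}$, and $h_{n,j}(x)\to0$ as $n\to\infty$ for each fixed $j$. Hence $h(x)\in c_0(\Lambda)$ and $-(1,0)\le f\le(1,0)$. Moreover,
\[
|h_{n,j}(x)-h_{n,j}(x')|\le\min\{2^{1-j},\,3\cdot2^j\norm{x-x'}\}\le\sqrt{6\norm{x-x'}} .
\]

\emph{The map $f$ is quasimonotone.}
Every $\varphi\in K^*$ has the form $\varphi(s,x)=as-\sum b_{n,j}x_{n,j}$ with $b\in\ell^1(\Lambda)$. Testing with finitely supported elements of $K$ shows that $a\ge\sum2^{-j}|b_{n,j}|$. Let $(\rho,\xi)\in K$ with $\rho>0$ and $\varphi(\rho,\xi)=0$. Then
\[
a\rho=\sum b_{n,j}\xi_{n,j}\le\rho\sum2^{-j}|b_{n,j}|\le a\rho .
\]
So $2^j\xi_{n,j}=\rho\sgn b_{n,j}$ whenever $b_{n,j}\ne0$. For $j<n$ we also have $|2^{j+1}\xi_{n,j+1}|\le\rho$, and therefore $b_{n,j}(2^{j+1}\xi_{n,j+1}-2^j\xi_{n,j})\le0$. Since $\sigma$ is increasing and $h_{n,n}$ is constant,
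\[
b_{n,j}\big(h_{n,j}(x+\xi)-h_{n,j}(x)\big)\le0\qquad\text{for all }(n,j)\in\Lambda .
\]
Summation gives $\varphi(f(s+\rho,x+\xi))\ge\varphi(f(s,x))$.

\emph{There is no solution.}
The coordinates of a solution would satisfy $y_{n,j}(0)=0$ and
\[
y_{n,n}(t)=t,\qquad y_{n,j}'=\sigma\big(2^j(y_{n,j+1}-y_{n,j})\big)\quad\text{for }j<n .
\]
We claim that $y_{n,j}(t)\ge t-2^{1-j}$. This is clear for $j=n$. Suppose it holds for $j+1$. At any time where $y_{n,j}(t)<t-2^{1-j}$, we have $y_{n,j+1}-y_{n,j}>2^{-j}$, and so $y_{n,j}'=1$. Thus $y_{n,j}(t)-t+2^{1-j}$ is initially positive and has derivative zero wherever it is negative. It cannot become negative, which proves the claim.

Now fix $t>0$ and $j$ with $2^{1-j}<t$. Then $x_{n,j}(t)\ge2^{-j}(t-2^{1-j})>0$ for all $n\ge j$. This contradicts $x(t)\in c_0(\Lambda)$.
\end{proof}

\subsection{The role of regularity}\label{sec:nonregular}

The examples in this section are variants of Dieudonn\'e's~\cite{Die50}. Let $\theta(a)=\sgn(a)\sqrt{|a|\wedge1}$. If $a'=\theta(a)+\delta$, $a(0)=0$ and $\delta>0$, then $a(t)>0$ for $t>0$, and $(\sqrt a)'\ge1/2$ as long as $0<a\le1$. Hence
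\begin{equation}\label{eq:sqrt}
a(t)\ge t^2/4,\qquad0\le t\le2 .
\end{equation}

First, regularity cannot be replaced by normality in Assumption~\ref{ass:regular}~\ref{it:order}. On the space $c$ of convergent sequences, the map
\[
f(x)=\big(\theta(x_n)+(-1)^n/n\big)_{n\ge1}
\]
is continuous, increasing and order bounded. By~\eqref{eq:sqrt}, a solution starting from $0$ would satisfy $(-1)^nu_n(t)\ge t^2/4$ for all $n$ and small $t$. This is impossible in $c$.

Second, full regularity cannot be replaced by regularity in Assumption~\ref{ass:regular}~\ref{it:full}. The cone of a Banach lattice with order continuous norm is regular and generating, and for these spaces Corollary~\ref{cor:c0} has a converse.

\begin{proposition}
Let $E$ be a Banach lattice with order continuous norm. The problem $u'=f(t,u)$, $u(0)=x_0$, has a local solution for every continuous quasimonotone $f\colon[0,\infty)\times E\to E$ and every $x_0\in E$ if and only if $E$ has no subspace isomorphic to $c_0$.
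\end{proposition}

\begin{proof}
One direction is Corollary~\ref{cor:c0}. For the other we use standard facts from~\cite[Chapter~4]{AB06}. If $E$ contains $c_0$, then it contains a disjoint sequence of positive unit vectors $x_n$ that is equivalent to the unit vector basis of $c_0$. Let $P_n$ be the projection onto the band generated by $x_n$. Choose $\psi_n\in K^*$ with $\norm{\psi_n}=\psi_n(x_n)=1$, and put $\varphi_n=\psi_n\circ P_n$. Then $\varphi_n(x_m)=\delta_{nm}$. Since disjoint order bounded sequences in $E$ tend to zero, $\varphi_n(x)\to0$ for every $x\in E$. Therefore
\[
f(x)=\sum_{n\ge1}\big(\theta(\varphi_n(x))+1/n\big)x_n
\]
is well defined, continuous, bounded and increasing. By~\eqref{eq:sqrt}, a solution starting from $0$ would satisfy $\varphi_n(u(t))\ge t^2/4$ for all $n$ and small $t$. This contradicts $\varphi_n(u(t))\to0$.
\end{proof}

\section{Conclusion and outlook}

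On a generating and fully regular cone, continuity and quasimonotonicity suffice for local existence and for the comparison principle (Theorem~\ref{thm:main}). Neither interior points nor lattice operations are needed. It is enough that each error has a small positive majorant, and Proposition~\ref{prop:total} shows that existence can fail without this property.

The comparison we obtain is one-sided: the greatest solution lies above all subsolutions, and the least solution lies below all supersolutions. We do not claim that a single solution lies between a given subsolution and a given supersolution, since the corrections in Proposition~\ref{prop:upper} move the approximation upwards only. We have also not treated nonlinearities that are merely measurable in time. Finally, we do not know whether an order bounded example as in Proposition~\ref{prop:total} exists in a reflexive space.

\appendix
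\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:majorant}
If $K$ is generating, there is $\gamma\ge1$, independent of $T$, such that majorants as in~\eqref{eq:majorant} exist.
\end{lemma}

\begin{proof}
By the Krein--\v{S}mulian theorem for closed generating cones~\cite[Chapter~2]{AT07}, there is $c\ge1$ such that every $x\in E$ can be written as $x=a-b$ with $a,b\in K$ and $\norm a+\norm b\le c\norm x$. Put $\hat x=a+b$.

Countably valued measurable functions are dense in $L^\infty(0,T;E)$. So we can write $g=\sum_ng_n$ with countably valued $g_n$ and $\sum_n\norm{g_n}_\infty\le2\norm g_\infty$. Define $\hat g_n$ by replacing each value of $g_n$ by its majorant, and put $\hat g=\sum_n\hat g_n$. Then~\eqref{eq:majorant} holds with $\gamma=2c$.
\end{proof}

\begin{lemma}\label{lem:c0}
If $K$ is normal and $E$ has no subspace isomorphic to $c_0$, then $K$ is fully regular.
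\end{lemma}

\begin{proof}
Let $(x_n)$ be increasing and norm bounded. Then $\sum_n|\varphi(x_{n+1}-x_n)|<\infty$ for every $\varphi\in K^*$. By Krein's theorem~\cite[Chapter~2]{AT07}, normality gives $E^*=K^*-K^*$, so the same holds for all $\varphi\in E^*$. By the Bessaga--Pe{\l}czy\'nski theorem~\cite{BP58}, every such series converges in a space that does not contain $c_0$.
\end{proof}

\begin{thebibliography}{CLSV92}

\bibitem[AB06]{AB06}
C.~D. Aliprantis and O.~Burkinshaw, \emph{Positive Operators}, Springer, 2006.

\bibitem[AT07]{AT07}
C.~D. Aliprantis and R.~Tourky, \emph{Cones and Duality}, Graduate Studies in Mathematics 84, American Mathematical Society, 2007.

\bibitem[AD24]{AD24}
W.~Arendt and D.~Daners, Semi-linear evolution equations via positive semigroups, arXiv:2407.05522, 2024.

\bibitem[BP58]{BP58}
C.~Bessaga and A.~Pe{\l}czy\'nski, On bases and unconditional convergence of series in Banach spaces, \emph{Studia Math.} 17 (1958), 151--164.

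\bibitem[CLSV92]{CLSV92}
A.~Chaljub-Simon, R.~Lemmert, S.~Schmidt and P.~Volkmann, Gew\"ohnliche Differentialgleichungen mit quasimonoton wachsenden rechten Seiten in geordneten Banachr\"aumen, in \emph{General Inequalities 6}, Internat. Ser. Numer. Math. 103, Birkh\"auser, 1992, 307--320.

\bibitem[CKK22a]{CKK22a}
S.~Cox, S.~Karbach and A.~Khedher, Affine pure-jump processes on positive Hilbert--Schmidt operators, \emph{Stochastic Process. Appl.} 151 (2022), 191--229.

\bibitem[CKK22b]{CKK22b}
S.~Cox, S.~Karbach and A.~Khedher, An infinite-dimensional affine stochastic volatility model, \emph{Math. Finance} 32 (2022), 878--906.

\bibitem[DZ14]{DZ14}
G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Dei77]{Dei77}
K.~Deimling, \emph{Ordinary Differential Equations in Banach Spaces}, Lecture Notes in Mathematics 596, Springer, 1977.

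\bibitem[DL79]{DL79}
K.~Deimling and V.~Lakshmikantham, On existence of extremal solutions of differential equations in Banach spaces, \emph{Nonlinear Anal.} 3 (1979), 563--568.

\bibitem[DU77]{DU77}
J.~Diestel and J.~J. Uhl, Jr., \emph{Vector Measures}, American Mathematical Society, 1977.

\bibitem[Die50]{Die50}
J.~Dieudonn\'e, Deux exemples singuliers d'\'equations diff\'erentielles, \emph{Acta Sci. Math. (Szeged)} 12B (1950), 38--40.

\bibitem[DuL82]{DuL82}
S.~W. Du and V.~Lakshmikantham, Monotone iterative technique for differential equations in a Banach space, \emph{J. Math. Anal. Appl.} 87 (1982), 454--459.

\bibitem[God75]{God75}
A.~N. Godunov, Peano's theorem in Banach spaces, \emph{Funct. Anal. Appl.} 9 (1975), 53--55.

\bibitem[Her01]{Her01}
G.~Herzog, Quasimonotonicity, \emph{Nonlinear Anal.} 47 (2001), 2213--2224.

\bibitem[Kam32]{Kam32}
E.~Kamke, Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen II, \emph{Acta Math.} 58 (1932), 57--85.

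\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Kra64]{Kra64}
M.~A. Krasnosel'ski\u{\i}, \emph{Positive Solutions of Operator Equations}, Noordhoff, 1964.

\bibitem[Lem89]{Lem89}
R.~Lemmert, Existenzs\"atze f\"ur gew\"ohnliche Differentialgleichungen in geordneten Banachr\"aumen, \emph{Funkcial. Ekvac.} 32 (1989), 243--249.

\bibitem[Mar76]{Mar76}
R.~H. Martin, Jr., \emph{Nonlinear Operators and Differential Equations in Banach Spaces}, Wiley, 1976.

\bibitem[M\"ul27]{Mue27}
M.~M\"uller, \"Uber das Fundamentaltheorem in der Theorie der gew\"ohnlichen Differentialgleichungen, \emph{Math. Z.} 26 (1927), 619--645.

\bibitem[Pav77]{Pav77}
N.~Pavel, Invariant sets for a class of semi-linear equations of evolution, \emph{Nonlinear Anal.} 1 (1977), 187--196.

\bibitem[Uhl98]{Uhl98}
R.~Uhl, Ordinary differential inequalities and quasimonotonicity in ordered topological vector spaces, \emph{Proc. Amer. Math. Soc.} 126 (1998), 1999--2003.

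\bibitem[Vol72]{Vol72}
P.~Volkmann, Gew\"ohnliche Differentialungleichungen mit quasimonoton wachsenden Funktionen in topologischen Vektorr\"aumen, \emph{Math. Z.} 127 (1972), 157--164.

\bibitem[Vol85]{Vol85}
P.~Volkmann, \'Equations diff\'erentielles ordinaires dans les espaces des fonctions born\'ees, \emph{Czechoslovak Math. J.} 35 (1985), 201--211.

\end{thebibliography}

\end{document}
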